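\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title[A Weyl law for the 1-Laplacian on graphs]{A Weyl law for the 1-Laplacian and sparse induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The second minimax eigenvalue of the $1$-Laplacian of a connected graph is Cheeger's constant. We find the combinatorial meaning of the bulk of the sequence $c_1\le\dots\le c_n$. Let $1-\kappa_k$ be the least possible maximum edge density of an induced subgraph on $n-k+1$ vertices. For every weighted graph we compare $c_k$ with $\kappa_k$ from both sides, with a shift of the index, an additive error of optimal order, and no multiplicative loss. For simple graphs of minimum degree $d$, the mean of $|c_k-\kappa_k|$ is at most $13d^{-1/3}$. A parallel law holds for the $p$-Laplacian for every $p\ne2$. We deduce the shape of all limiting spectral distributions of the $1$-Laplacian in large degree, and compute them for dense graphs, regular bipartite graphs and expanders. For random graphs of large degree the $p$-Laplacian eigenvalues are uniformly distributed between $1$ and $2^{p-2}$. In large fixed degree, the Kesten--McKay law has no analogue for $p\neq2$.
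\end{abstract}

\maketitle

\section{Introduction}

Two classical results tie the spectrum of the Laplace operator on a compact manifold to geometry. Cheeger's inequality controls the first nonzero eigenvalue by an isoperimetric constant. Weyl's law describes the number of eigenvalues below a given level, to leading order, by the volume. For the $1$-Laplacian on graphs the first result has an exact counterpart. The subject of this paper is the counterpart of the second.

Let $G=(V,E)$ be a graph with $n$ vertices, edge weights $w_{uv}>0$ and degrees $d_v=\sum_u w_{uv}>0$. Its normalized Laplacian has eigenvalues $0=\lambda_1\le\dots\le\lambda_n\le2$. Their spread around $1$ is measured by
\begin{equation}\label{eq:T}
T=\sum_{i=1}^n(1-\lambda_i)^2=\sum_{uv\in E}\frac{2w_{uv}^2}{d_ud_v}.
\end{equation}
For a simple graph, where all weights are $1$, we have $T\le\sum_v1/d_v$. So when the degrees are large, almost all linear eigenvalues are close to $1$, whatever the graph may be.

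The $1$-Laplacian $\Delta_1$ is the subdifferential of the total variation $I$, and its eigenvalue problem is posed on the sphere $X$, where
$$I(x)=\sum_{uv\in E}w_{uv}|x_u-x_v|,\qquad X=\Big\{x\in\R^V\ \Big|\ \sum_vd_v|x_v|=1\Big\}.$$
Chang \cite{Ch} developed the spectral theory of this operator. With the Krasnoselskii genus $\gamma$ he obtained $n$ eigenvalues
$$c_k=\inf_{\gamma(A)\ge k}\ \max_{x\in A}I(x),\qquad 0=c_1\le c_2\le\dots\le c_n=1,$$
and he proved that $c_2$ is Cheeger's constant if $G$ is connected; see also Hein and B\"uhler \cite{HB}. He asked how eigenvalues should be counted, and which features of the graph they reflect.

Much of the later work compares $c_k$ with the $k$-way Cheeger constant $h_k$. Chang, Shao and Zhang \cite{CSZ} and Tudisco and Hein \cite{TH} obtained $c_k\le h_k$, with lower bounds depending on nodal domains. Equality holds on trees, see Deidda, Putti and Tudisco \cite{DPT}. Zhang \cite{Z2} extended to the $p$-Laplacian the higher order Cheeger inequality of Lee, Oveis Gharan and Trevisan \cite{LOT}, whose optimal linear form is due to Li \cite{Li}. These inequalities lose a factor which grows with $k$. But in a graph of large degree almost all $c_k$ lie between $\frac12-o(1)$ and $1$, so even a factor $2$ erases the information about them.

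Closer to our subject, Zhang \cite{Z1} estimated the multiplicity of the eigenvalue $1$ by the independence number, and Ge, Liu and Zhang \cite{GLZ} found inertia bounds for the $p$-Laplacian. Bounds for $c_k$ by Dirichlet Cheeger constants are given in \cite{Z2} and by Deidda, Tudisco and Zhang \cite[Section 7.2]{DTZ}. Whole spectra have been computed for special graphs, such as complete graphs and stars \cite{Am,Ch,FG}. Dru\c{t}u and Mackay \cite{DM} estimated the first nonzero $p$-Laplacian eigenvalue of random graphs. To our knowledge, no asymptotic formula for the bulk of the spectrum of a general graph was known.

\medskip

For $S\subset V$ let $e(S)$ be the total weight of the edges inside $S$, and let $\vol(S)=\sum_{v\in S}d_v$. We put
\begin{equation}\label{eq:kappa}
\kappa_k=1-\min_{|U|=n-k+1}\ \max_{\emptyset\ne S\subset U}\frac{e(S)}{\vol(S)}.
\end{equation}
Our results are the following.

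First, for every weighted graph and all admissible $k$ and $r$,
\begin{equation}\label{eq:intro}
\kappa_{k-4r-1}-\frac12\sqrt{\frac Tr}\ \le\ c_k\ \le\ \kappa_{k+4r+1}+\frac12\sqrt{\frac Tr}.
\end{equation}
A finer form is Theorem \ref{thm:main}, and the order of the error is optimal (Theorem \ref{thm:sharp}). It follows that
$$\frac1n\sum_{k=1}^n|c_k-\kappa_k|\le13\Big(\frac Tn\Big)^{1/3}.$$
Thus, whenever the linear spectral distribution collapses to a point, the number of minimax eigenvalues in $[t,1]$ is asymptotically the order of the largest induced subgraph all of whose subsets satisfy $e(S)\le(1-t)\vol(S)$. The precise statement is Corollary \ref{cor:count}. We call it the Weyl law for $\Delta_1$.

Second, a law of the same kind holds for the $p$-Laplacian for every $p\ne2$ (Theorem \ref{thm:p}). It is a Courant--Fischer formula in which only coordinate subspaces appear.

Third, for simple graphs with minimum degree tending to infinity, every limiting distribution of the $c_k$ is supported on one interval $[t_0,1]$ with $t_0\ge\frac12$. It is absolutely continuous, except for a possible atom at $1$ which measures the largest almost independent set (Theorem \ref{thm:shape}).

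Finally, we compute limits. For dense graphs the limit is given by a formula in the limiting graphon (Theorem \ref{thm:graphon}). Among regular graphs there are two extreme laws. One characterizes almost bipartite graphs (Theorem \ref{thm:bip}). The other is the uniform law, which holds for expanders and random graphs (Theorem \ref{thm:uniform}). In contrast with the linear theory, the spectral distribution is not determined by the local structure of the graph (Corollary \ref{cor:girth}).

\medskip

The method is to average the energy over all changes of the signs of the coordinates. The minimax values of the averaged energy can be found exactly, by a convexity property which goes back to Hanner \cite{Han}. The difference between the two energies is not uniformly small, but it is small outside a set of small genus. We prove this with Gordon's theorem \cite{Go}, used in the way that is familiar from estimates of Gelfand widths. The Gaussian process which appears is a sum of Brownian motions, and this allows us to treat all level sets of a vector at once, with no dependence on $n$.

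Inequality \eqref{eq:intro} holds for all graphs, but it gives an asymptotic formula only if $T=o(n)$. It does not determine the spectral distribution in bounded degree, nor the first few eigenvalues.

The paper has six sections. Section 2 contains the definitions, examples and facts on the genus. The averaged energy is studied in Section 3, and the remainder in Section 4. The Weyl law and its general consequences are proved in Section 5. Section 6 treats special families of graphs.

\section{Minimax eigenvalues and sparse induced subgraphs}

\subsection{The definitions}

Graphs are finite and have no loops and no isolated vertices. We put $w_{uv}=0$ if $uv\notin E$. The matrix $M=(w_{uv}/\sqrt{d_ud_v})$ has eigenvalues $1-\lambda_i$, trace $0$, operator norm $1$ and Hilbert--Schmidt norm $\|M\|_2=\sqrt T$. In particular $T\ge1$.

For $1\le p<\infty$ let
$$I_p(x)=\sum_{uv\in E}w_{uv}|x_u-x_v|^p,\qquad X_p=\Big\{x\in\R^V\ \Big|\ \sum_vd_v|x_v|^p=1\Big\}.$$
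We have $0\le I_p\le2^{p-1}$ on $X_p$. For $U\subset V$, let $X_p(U)$ be the set of $x\in X_p$ which vanish outside $U$.

The genus $\gamma(A)$ of a compact set $A=-A$ not containing $0$ is the least $m$ for which there is an odd continuous map $A\to\R^m\setminus\{0\}$, with $\gamma(\emptyset)=0$.

\begin{definition}
For an even continuous function $f$ on $X_p$ and $1\le k\le n$, let
$$c_k(f)=\inf_{\gamma(A)\ge k}\ \max_{x\in A}f(x),$$
where $A\subset X_p$ is compact and symmetric. The numbers $c_k^{(p)}=c_k(I_p)$ are the minimax eigenvalues of the $p$-Laplacian, and $c_k=c_k^{(1)}$.
\end{definition}

\begin{definition}
The density of $U\subset V$ is
$$\rho(U)=\max_{\emptyset\ne S\subset U}\frac{e(S)}{\vol(S)},\qquad\rho(\emptyset)=0.$$
For $s\ge0$, let $\alpha(s)=\alpha_G(s)$ be the largest $|U|$ with $\rho(U)\le s$. For $s<0$ let $\alpha(s)=0$.
\end{definition}

Thus $\alpha(0)$ is the independence number and $\alpha(\frac12)=n$. The numbers \eqref{eq:kappa} satisfy $\frac12=\kappa_1\le\dots\le\kappa_n=1$, and
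\begin{equation}\label{eq:alpha}
\#\{k\mid\kappa_k\ge t\}=\alpha(1-t).
\end{equation}

The density has a well known dual description, which follows from the max-flow min-cut theorem (cf.\ Hakimi \cite{Hak}). Suppose that the weight of every edge inside $U$ is divided between its two ends in nonnegative parts, and call the total received by a vertex its \emph{load}. Then $\rho(U)\le s$ if and only if there is a division in which each $v\in U$ has load at most $sd_v$.

\subsection{Examples}

\emph{Example 1.} For the complete graph $K_n$,
$$\kappa_k=\frac{n+k-2}{2(n-1)}.$$
The values with $k\ge2$ and $k\equiv n\pmod2$ are exactly the nonzero eigenvalues of $\Delta_1(K_n)$ listed in \cite[Section 6.3]{Ch}.

\emph{Example 2.} For a star, $\kappa_2=\dots=\kappa_n=1$. These are also the values of $c_2,\dots,c_n$, see \cite[Section 5.1]{Ch}.

\emph{Example 3.} Let $G$ be a disjoint union of $N$ copies of $K_{d+1}$. Then $c_1=\dots=c_N=0$, while every $\kappa_k\ge\frac12$. Here $T=N(d+1)/d$. So a shift of the index of order $T$ cannot be avoided.

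\subsection{Basic facts on the genus}

We use three standard properties of compact symmetric sets, see \cite{Ra}.
\begin{enumerate}
\item If there is an odd continuous map $A\to B$, then $\gamma(A)\le\gamma(B)$.
\item $\gamma(A\cup B)\le\gamma(A)+\gamma(B)$.
\item The unit sphere of an $m$-dimensional normed space has genus $m$.
\end{enumerate}

\begin{lemma}\label{lem:sparse}
Suppose that there is an odd continuous map from $A$ to the nonzero vectors of $\R^N$ having at most $m$ nonzero coordinates. Then $\gamma(A)\le m$.
\end{lemma}

\begin{proof}
Compose the map with an $m\times N$ Vandermonde matrix with distinct nodes. Any $m$ or fewer of its columns are linearly independent, so the composition does not vanish.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $f,g$ be even continuous functions on $X_p$. If $\gamma(\{f-g\ge\eps\})\le j$, then $c_k(f)\le c_{k+j}(g)+\eps$ for $1\le k\le n-j$.
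\end{lemma}

\begin{proof}
Let $\gamma(A)\ge k+j$ and $A'=A\cap\{f-g\le\eps\}$. Since $A\subset A'\cup\{f-g\ge\eps\}$, we have $\gamma(A')\ge k$. Hence $c_k(f)\le\max_{A'}f\le\max_Ag+\eps$.
\end{proof}

\section{The averaged energy}

\subsection{Decomposition}

Let
$$\psi(a,b)=\tfrac12\big(|a+b|^p+|a-b|^p\big),\qquad\chi(a,b)=\tfrac12\big(|a+b|^p-|a-b|^p\big).$$
The function $\psi$ is even in each variable, and $\chi$ is odd in each variable. We have
\begin{equation}\label{eq:split}
I_p=J_p-Q_p,\qquad J_p(x)=\sum_{uv\in E}w_{uv}\psi(x_u,x_v),\qquad Q_p(x)=\sum_{uv\in E}w_{uv}\chi(x_u,x_v).
\end{equation}
The \emph{averaged energy} $J_p(x)$ is the mean of $I_p$ over the $2^n$ vectors $(\pm x_v)_v$. We write $|x|^p=(|x_v|^p)_v$, and define $\Phi$ on $[0,\infty)^V$ by $\Phi(|x|^p)=J_p(x)$. It is positively homogeneous of degree one.

The following fact is the basis of Hanner's inequalities \cite{Han}.

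\begin{lemma}\label{lem:hanner}
The function $(s,t)\mapsto\psi(s^{1/p},t^{1/p})$ on $[0,\infty)^2$ is convex for $1\le p\le2$ and concave for $p\ge2$. The same is therefore true of $\Phi$.
\end{lemma}

\begin{proof}
For $p=1$ the function is $\max(s,t)$. Let $p>1$. By homogeneity and continuity it is enough to consider $g(s)=2\psi(s^{1/p},1)$ for $s>0$. With $\tau=s^{-1/p}$,
$$g'(s)=(1+\tau)^{p-1}+\sgn(1-\tau)|1-\tau|^{p-1}.$$
The right side is continuous in $\tau$. For $\tau\ne1$ its derivative is $(p-1)\big((1+\tau)^{p-2}-|1-\tau|^{p-2}\big)$, which has the sign of $p-2$. Since $\tau$ decreases with $s$, the lemma follows.
\end{proof}

\subsection{The minimax values}

\begin{lemma}\label{lem:cone}
Let $1\le m\le n$. For each $U\subset V$ with $|U|=m$, let $y^U\in[0,\infty)^V$ be a nonzero vector which vanishes outside $U$. Let $\mathcal C$ be the convex cone generated by these vectors. If $A\subset X_p$ is compact and symmetric, and $|x|^p\notin\mathcal C$ for all $x\in A$, then $\gamma(A)\le m-1$.
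\end{lemma}

\begin{proof}
Define a continuous map of $[0,\infty)^V$ into itself by
$$P_U(y)=y-\Big(\min_{v:\,y^U_v>0}\frac{y_v}{y^U_v}\Big)y^U.$$
It increases no coordinate, and $P_U(y)$ vanishes at some vertex of $U$. Let $P$ be the composition of all the maps $P_U$, in a fixed order. Then $0\le P(y)\le y$ and $y-P(y)\in\mathcal C$. Moreover $P(y)$ has a zero in every set of $m$ vertices, so it has at most $m-1$ nonzero coordinates.

The map $x\mapsto\big(\sgn(x_v)P(|x|^p)_v\big)_v$ is odd. It is continuous because $0\le P(|x|^p)_v\le|x_v|^p$. It does not vanish on $A$, since $P(y)=0$ implies $y\in\mathcal C$. Now apply Lemma \ref{lem:sparse}.
\end{proof}

\begin{definition}\label{def:kappap}
For $1\le k\le n$ let
$$\kappa_k^{(p)}=\begin{cases}\displaystyle\max_{|U|=n-k+1}\ \min_{x\in X_p(U)}J_p(x)&\text{if }1\le p<2,\\[3mm]\displaystyle\min_{|U|=k}\ \max_{x\in X_p(U)}J_p(x)&\text{if }p>2.\end{cases}$$
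\end{definition}

\begin{theorem}\label{thm:avg}
For $p\ne2$ and all $k$ we have $c_k(J_p)=\kappa_k^{(p)}$. Moreover $\kappa_k^{(1)}=\kappa_k$.
\end{theorem}

\begin{proof}
Write $\kappa=\kappa_k^{(p)}$.

$1^\circ$ Let $p<2$ and $m=n-k+1$. A set $A$ with $\gamma(A)\ge k$ meets $X_p(U)$ whenever $|U|=m$. Otherwise the restriction to $V\setminus U$ would be an odd map $A\to\R^{k-1}\setminus\{0\}$. Hence $c_k(J_p)\ge\kappa$.

For the converse let $y^U=|x^U|^p$, where $x^U$ minimizes $J_p$ on $X_p(U)$. Since $\Phi$ is convex and homogeneous, $\Phi(y)\le\kappa\sum_vd_vy_v$ on the cone $\mathcal C$. By Lemma \ref{lem:cone}, the set $\{J_p\ge\kappa+\eta\}$ has genus at most $m-1$ for every $\eta>0$. As $\gamma(X_p)=n$, the set $\{J_p\le\kappa+\eta\}$ has genus at least $n-m+1=k$. Hence $c_k(J_p)\le\kappa$.

$2^\circ$ Let $p>2$. Since $\gamma(X_p(U))=|U|$, we have $c_k(J_p)\le\kappa$. For $|U|=k$ let $y^U=|x^U|^p$, where $x^U$ maximizes $J_p$ on $X_p(U)$. By concavity, $\Phi(y)\ge\kappa\sum_vd_vy_v$ on $\mathcal C$. By Lemma \ref{lem:cone}, a compact symmetric set on which $J_p<\kappa$ has genus at most $k-1$. Hence $c_k(J_p)\ge\kappa$.

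$3^\circ$ Let $p=1$, $x\in X_1(U)$ and $S_t=\{v\mid|x_v|>t\}$. Here $\psi(a,b)=\max(|a|,|b|)$, and the edges meeting a set $S$ have total weight $\vol(S)-e(S)$. Since $\int_0^\infty\vol(S_t)\,dt=1$,
$$J_1(x)=\int_0^\infty\big(\vol(S_t)-e(S_t)\big)\,dt\ge1-\rho(U).$$
Equality holds for the normalized indicator of a densest subset of $U$. Thus $\kappa_k^{(1)}=\kappa_k$.
\end{proof}

\noindent\textbf{Remark.} The first argument in $1^\circ$, applied to $I$ itself, gives the lower bound by Dirichlet Cheeger constants (cf.\ \cite{Z2,DTZ}), which in our notation reads $c_k\ge2\kappa_k-1$. It overestimates $1-c_k$ by a factor $2$ in the bulk. The reason is that it is attained at vectors of constant sign, and such vectors form a set of genus one.

\section{The remainder and the genus of the exceptional set}

\subsection{An embedding into Hilbert space}

Let $H=L^2(0,\infty)$. For $a\in\R$ and $x\in X_p$ we put
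$$\phi(a)=\sgn(a)\mathbf 1_{(0,|a|^p)}\in H,\qquad\Theta(x)=\big(\sqrt{d_v}\,\phi(x_v)\big)_{v\in V}\in H^V.$$
The map $\Theta$ is odd and continuous, and $\|\Theta(x)\|=1$. A real $n\times n$ matrix $B$ acts on $H^V$ by $(Bf)_u=\sum_vB_{uv}f_v$.

For $p=1$ we have $\chi(a,b)=\sgn(ab)\min(|a|,|b|)=\langle\phi(a),\phi(b)\rangle$. Therefore
\begin{equation}\label{eq:Q1}
Q_1(x)=\tfrac12\langle M\Theta(x),\Theta(x)\rangle.
\end{equation}
For other $p$ there is a substitute. Below, $C_p$ denotes constants depending only on $p$, and $\bar p=\max(2,p)$.

\begin{lemma}\label{lem:Qp}
For $p>1$, $p\ne2$ and $x\in X_p$,
$$|Q_p(x)|\le C_p\|M\Theta(x)\|^{2/\bar p}.$$
\end{lemma}

\begin{proof}
The function $\chi$ vanishes on both axes. Integrating its mixed derivative and changing variables, we get
$$\chi(a,b)=\sgn(ab)\int_0^{|a|^p}\!\!\int_0^{|b|^p}K(s,t)\,dt\,ds,$$
where
$$K(s,t)=\frac{p-1}{2p}(st)^{\frac1p-1}\Big((s^{1/p}+t^{1/p})^{p-2}+|s^{1/p}-t^{1/p}|^{p-2}\Big).$$
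This kernel is nonnegative, symmetric and homogeneous of degree $-1$. The function $K(1,t)$ is at most $C_pt^{1/p-1}$ on $(0,\frac12]$, and it is integrable on $(\frac12,1)$.

For $0<\delta\le\frac12$ let $K_\delta$ be the operator on $H$ whose kernel is $K$ restricted to $\delta\le t/s\le1/\delta$. By Schur's test with the function $t^{-1/2}$ (see \cite[Theorem 319]{HLP}),
$$\|K_\delta\|\le\int_\delta^{1/\delta}K(1,t)t^{-1/2}\,dt=2\int_\delta^1K(1,t)t^{-1/2}\,dt\le C_p\max\big(1,\delta^{\frac1p-\frac12}\big).$$
By homogeneity and symmetry, the omitted part of the kernel satisfies
$$|\chi(a,b)-\langle\phi(a),K_\delta\phi(b)\rangle|\le(|a|^p+|b|^p)\int_0^\delta K(1,t)\,dt\le C_p\delta^{1/p}(|a|^p+|b|^p).$$
We sum over the edges and use $\sum_{uv\in E}w_{uv}(|x_u|^p+|x_v|^p)=1$. With $K_\delta$ acting on each component,
$$|Q_p(x)|\le\tfrac12|\langle M\Theta(x),K_\delta\Theta(x)\rangle|+C_p\delta^{1/p}\le\tfrac12\|K_\delta\|\,\eta+C_p\delta^{1/p},$$
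where $\eta=\|M\Theta(x)\|\le1$. If $p<2$ or $\eta=0$, let $\delta\to0$. Otherwise take $\delta=\eta^2/2$.
\end{proof}

\subsection{A bound for the genus}

We need Gordon's theorem \cite[Corollary 1.2]{Go}. Let $\Sigma$ be a nonempty compact subset of the unit sphere of $\R^N$. Let the $j\times N$ matrix $\Gamma$ and the vectors $g\in\R^N$, $g'\in\R^j$ have independent standard Gaussian entries. Then
\begin{equation}\label{eq:gordon}
\Ex\min_{f\in\Sigma}\|\Gamma f\|\ge\Ex\|g'\|-\Ex\max_{f\in\Sigma}\langle g,f\rangle.
\end{equation}
We also recall that $\Ex\|g'\|\ge j/\sqrt{j+1}>\sqrt{j-1}$.

\begin{theorem}\label{thm:genus}
Let $B$ be a real $n\times n$ matrix, let $\eta>0$, and let $j$ be an integer with $j\ge1+4\|B\|_2^2/\eta^2$. Then the set
$$A=\{x\in X_p\mid\|B\Theta(x)\|\ge\eta\}$$
has genus at most $j$.
\end{theorem}

\begin{proof}
We may assume that $A\neq\emptyset$, so that $B\neq0$.

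$1^\circ$ Let $\beta_u$, $u\in V$, be independent standard Brownian motions, and let $Z(f)=\sum_u\int_0^\infty f_u\,d\beta_u$ for $f\in H^V$. This is a centered Gaussian process with covariance $\langle f,f'\rangle$. We claim that
\begin{equation}\label{eq:width}
\Ex\max_{x\in X_p}Z(B\Theta(x))\le2\|B\|_2.
\end{equation}
The process $Y_v=\sum_uB_{uv}\beta_u$ is a Brownian motion with variance $b_v^2=\sum_uB_{uv}^2$ per unit time, and we use the continuous version
$$Z(B\Theta(x))=\sum_v\sqrt{d_v}\,\sgn(x_v)\,Y_v(|x_v|^p).$$
Since $\sum_vd_v|x_v|^p=1$, for any $\tau>0$ this is at most
$$\tau+\sum_v\ \sup_{s\ge0}\big(\sqrt{d_v}\,|Y_v(s)|-\tau d_vs\big).$$
For a standard Brownian motion $\beta$ and $\mu>0$, the nonnegative variable $\sup_{s\ge0}(\sigma\beta(s)-\mu s)$ has mean $\sigma^2/(2\mu)$. Applying this to $Y_v$ and to $-Y_v$, we see that the $v$-th supremum has mean at most $b_v^2/\tau$. So the left side of \eqref{eq:width} is at most $\tau+\|B\|_2^2/\tau$. Take $\tau=\|B\|_2$.

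$2^\circ$ By assumption $2\|B\|_2/\eta\le\sqrt{j-1}$. Choose $0<\eta'<\eta$ with $2\|B\|_2/\eta'<j/\sqrt{j+1}$. Since $B\Theta(A)$ is compact, there is an orthogonal projection $\Pi$ of $H^V$ onto a finite dimensional subspace $L$ such that $\|\Pi B\Theta(x)\|\ge\eta'$ on $A$. Let
$$\Sigma=\{\Pi B\Theta(x)/\|\Pi B\Theta(x)\|\mid x\in A\}.$$
The restriction of $Z$ to $L$ is the inner product with a standard Gaussian vector $g\in L$, and $\Ex(Z(f)\mid g)=\langle g,\Pi f\rangle$. By the symmetry of $A$, Jensen's inequality and \eqref{eq:width},
$$\Ex\max_{f\in\Sigma}\langle g,f\rangle\le\frac1{\eta'}\Ex\max_{x\in A}\langle g,\Pi B\Theta(x)\rangle\le\frac{2\|B\|_2}{\eta'}<\frac j{\sqrt{j+1}}.$$
Hence the right side of \eqref{eq:gordon} is positive, and some linear map $\Gamma:L\to\R^j$ has no zero on $\Sigma$. Then $x\mapsto\Gamma\Pi B\Theta(x)$ is an odd continuous map from $A$ to $\R^j\setminus\{0\}$.
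\end{proof}

\section{The Weyl law}

From now on we put $\kappa_k^{(p)}=0$ for $k\le0$ and $\kappa_k^{(p)}=2^{p-1}$ for $k>n$. With this convention, the inequalities below are trivial when a shifted index is out of range.

\subsection{The 1-Laplacian}

For $1\le r\le n$ let
$$\eps_r^-=\frac1{2r}\sum_{i=1}^r(1-\lambda_i),\qquad\eps_r^+=\frac1{2r}\sum_{i=n-r+1}^n(\lambda_i-1).$$
As $M$ has trace zero, these numbers are nonnegative. By the Cauchy--Schwarz inequality they are at most $\frac12\sqrt{T/r}$.

\begin{theorem}\label{thm:main}
For every weighted graph and all $1\le k,r\le n$,
$$\kappa_{k-4r-1}-\eps_r^-\ \le\ c_k\ \le\ \kappa_{k+4r+1}+\eps_r^+.$$
\end{theorem}

\begin{proof}
Let $\mu=1-\lambda_r$ be the $r$-th largest eigenvalue of $M$. Let $B$ be the square root of the positive part of $M-\mu\,\mathrm{Id}$. Then
$$\|B\|_2^2=\sum_{i=1}^r(1-\lambda_i-\mu)=r(2\eps_r^--\mu).$$
The matrix $\mu\,\mathrm{Id}+B^2-M$ is positive semidefinite, so \eqref{eq:Q1} gives
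$$2Q_1(x)\le\mu+\|B\Theta(x)\|^2.$$
Let $\eps>\eps_r^-$ and $\eta=\sqrt{2\eps-\mu}$. On the set $\{Q_1\ge\eps\}$ we have $\|B\Theta(x)\|\ge\eta$, and $\|B\|_2^2\le r\eta^2$. By Theorem \ref{thm:genus}, this set has genus at most $4r+1$.

Since $Q_1=J_1-I$, Lemma \ref{lem:compare} and Theorem \ref{thm:avg} give $\kappa_{k-4r-1}\le c_k+\eps$. Letting $\eps\downarrow\eps_r^-$ proves the left inequality.

The same argument with $-M$ in place of $M$ shows that $\{I-J_1\ge\eps\}$ has genus at most $4r+1$ for $\eps>\eps_r^+$. This gives the right inequality.
\end{proof}

\begin{corollary}\label{cor:count}
For all $t\in\R$ and $\eps>0$, with $R=T/\eps^2+5$,
$$\alpha(1-t-\eps)-R\ \le\ \#\{k\mid c_k\ge t\}\ \le\ \alpha(1-t+\eps)+R.$$
Moreover,
\begin{equation}\label{eq:mean}
\frac1n\sum_{k=1}^n|c_k-\kappa_k|\le13\Big(\frac Tn\Big)^{1/3}.
\end{equation}
\end{corollary}

\begin{proof}
Let $r=\lceil T/(4\eps^2)\rceil$ and $j=4r+1\le R$. Then $\kappa_{k-j}-\eps\le c_k\le\kappa_{k+j}+\eps$ for all $k$; this is trivial if $r>n$. Together with \eqref{eq:alpha}, it proves the first assertion.

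It also gives $|c_k-\kappa_k|\le\eps+\kappa_{k+j}-\kappa_{k-j}$. The sum telescopes, so $\sum_k|c_k-\kappa_k|\le n\eps+2j$. Take $\eps=(T/n)^{1/3}$. Then $n\eps\ge1$ and $j\le n\eps+5\le6n\eps$.
\end{proof}

\subsection{The $p$-Laplacian}

\begin{theorem}\label{thm:p}
Let $1\le p<\infty$, $p\ne2$ and $\bar p=\max(2,p)$. For every weighted graph, $1\le k\le n$ and every integer $j\ge2$,
$$\kappa^{(p)}_{k-j}-C_p\Big(\frac Tj\Big)^{1/\bar p}\ \le\ c_k^{(p)}\ \le\ \kappa^{(p)}_{k+j}+C_p\Big(\frac Tj\Big)^{1/\bar p}.$$
Consequently,
\begin{equation}\label{eq:meanp}
\frac1n\sum_{k=1}^n|c_k^{(p)}-\kappa_k^{(p)}|\le C_p\Big(\frac Tn\Big)^{1/(\bar p+1)}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:genus} with $B=M$, we have $\|M\Theta(x)\|<2\sqrt{T/(j-1)}$ outside a compact symmetric set of genus at most $j$. By Lemma \ref{lem:Qp}, or by \eqref{eq:Q1} if $p=1$, we have $|Q_p|<C_p(T/j)^{1/\bar p}$ outside that set. Apply Lemma \ref{lem:compare} to $(I_p,J_p)$ and to $(J_p,I_p)$, and use Theorem \ref{thm:avg}. For \eqref{eq:meanp}, take $j=1+\lceil n(T/n)^{1/(\bar p+1)}\rceil$ and sum as before.
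\end{proof}

\noindent\textbf{Remark.} Only the three properties of the genus listed in Section 2.3 were used, so these theorems hold for every index having them, such as the cohomological index. They also hold for signed graphs, and in particular for the signless $p$-Laplacian. Indeed, signs on the edges change the signs of the entries of $M$, but they change neither $J_p$ nor $T$.

\subsection{Optimality of the error}

\begin{theorem}\label{thm:sharp}
Let $q\equiv1\pmod4$ be a prime, let $N\ge1$, and let $m=N(q-1)/4$. There is a regular simple graph with $2N\le T\le\frac52N$ and
$$c_m\le\frac12-\frac1{250}\sqrt{\frac Tm}.$$
\end{theorem}

Since $\kappa_1=\frac12$, the error in a general inequality of the form $c_k\ge\kappa_{k-j}-\eps(T,j)$ cannot be of smaller order than $\sqrt{T/j}$.

\begin{proof}
$1^\circ$ Let $G_0$ consist of $N$ disjoint copies of the Paley graph of order $q$. It has $\ell=Nq$ vertices and degree $(q-1)/2$. Its matrix $M_0$ has the eigenvalue $\mu=1/(\sqrt q+1)$ with multiplicity $2m$.

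In the Euclidean unit sphere of this eigenspace, the set $\{\|z\|_\infty\ge2/\sqrt m\}$ has genus at most $m$. This follows from Lemma \ref{lem:sparse}, applied to $z\mapsto(\sgn(z_i)(|z_i|-m^{-1/2})_+)_i$. So the part of the sphere where $\|z\|_\infty\le2/\sqrt m$ has genus at least $m$. Multiplying it by $\sqrt m/2$, we obtain a compact symmetric set $A\subset[-1,1]^\ell\setminus\{0\}$ with $\gamma(A)\ge m$ and
$$\frac1\ell\langle M_0y,y\rangle=\frac{\mu m}{4\ell}\ge\frac1{30\sqrt q}\qquad(y\in A).$$

$2^\circ$ For $b>\ell$, let $G$ have the vertices $(i,a)$ with $1\le i\le\ell$ and $1\le a\le b$. Join $(i,a)$ to $(i',a')$ if $ii'$ is an edge of $G_0$. Then $T=2Nq/(q-1)$.

For $y\in A$, the polynomial $P_y(a)=\sum_{i=1}^\ell y_ia^i$ takes each value at most $\ell$ times. By compactness there is $\Lambda>0$ such that, for all $y\in A$, each interval of length $2$ contains at most $\ell$ of the numbers $\Lambda P_y(1),\dots,\Lambda P_y(b)$. Let $x_{(i,a)}$ be the truncation of $\Lambda P_y(a)-\tau_i$ to $[-1,1]$, with $\tau_i$ chosen so that $\frac1b\sum_ax_{(i,a)}=y_i$.

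Every coordinate is monotone in $\tau_i$, so $x$ is uniquely determined by $y$. The $\tau_i$ can be taken bounded, and uniqueness then shows that $y\mapsto x$ is continuous and odd. For each $i$, at most $\ell$ of the $x_{(i,a)}$ differ from $\pm1$. Since $|s-t|\le1-st$ on $[-1,1]^2$,
$$\frac{I(x)}{\sum_vd_v|x_v|}\le\frac{|E|\,\big(1-\langle M_0y,y\rangle/\ell\big)}{2|E|\,(1-\ell/b)}\le\frac12-\frac1{64\sqrt q}$$
if $b$ is large enough. The normalized image of $A$ has genus at least $m$, so $c_m$ obeys the same bound. Finally, $T/m=8q/(q-1)^2\le25/(2q)$.
\end{proof}

\subsection{The shape of limiting distributions}

The spectral distribution of the $p$-Laplacian of $G$ is the probability measure
$$\nu_p(G)=\frac1n\sum_{k=1}^n\delta_{c_k^{(p)}}.$$
Let $G_i$ be simple graphs with $n_i$ vertices and minimum degree tending to infinity. Then $T/n_i\to0$. By \eqref{eq:meanp}, the measures $\nu_p(G_i)$ have the same weak limits as the distributions of the $\kappa_k^{(p)}$.

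\begin{theorem}\label{thm:shape}
Suppose that $\nu_1(G_i)\to\nu$ weakly, and let $F(t)=\nu([0,t])$. Then:
\begin{enumerate}
\item $F$ is locally Lipschitz on $(-\infty,1)$, and almost everywhere there
$$F(t)\le F'(t)\le\frac{1-F(t)}{1-t}.$$
\item The support of $\nu$ is an interval $[t_0,1]$ with $\frac12\le t_0\le1$, and $F(t)\le2t-1$ on $[\frac12,1]$.
\item For every $s>0$, $\nu([1-s,1])=\lim_i\alpha_{G_i}(s)/n_i$. In particular,
$$\nu(\{1\})=\lim_{s\downarrow0}\lim_{i\to\infty}\frac{\alpha_{G_i}(s)}{n_i}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The function $a(s)=\nu([1-s,1])$ is nondecreasing and right continuous, and $a(\frac12)=1$. By \eqref{eq:alpha} and weak convergence, for $0<s<s'$,
\begin{equation}\label{eq:port}
\limsup_i\frac{\alpha_{G_i}(s)}{n_i}\le a(s)\le\liminf_i\frac{\alpha_{G_i}(s')}{n_i}.
\end{equation}
Fix $0<\tau<1$ and $\eta>0$. In $G_i$ take a largest set $U$ with $\rho(U)\le s'$, and a division of its edges with loads at most $s'd_v$.

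$1^\circ$ Keep each vertex of $U$ independently with probability $\tau$. The load of $v$ coming from its kept neighbors has mean at most $\tau s'd_v$ and variance at most $d_v$. By Chebyshev's inequality, it exceeds $(\tau s'+\eta)d_v$ with probability $o(1)$, uniformly in $v$. Deleting the vertices for which this happens, we find
$$\alpha_{G_i}(\tau s'+\eta)\ge\tau|U|-o(n_i).$$

$2^\circ$ Now keep all of $U$, and add each other vertex independently with probability $\tau$. Give an edge between $U$ and an added vertex to its end in $U$, and divide edges between added vertices equally. The load of any vertex grows by at most the number of its added neighbors. This number has mean at most $\tau d_v$ and variance at most $d_v$. As before,
$$\alpha_{G_i}(s'+\tau+\eta)\ge|U|+\tau(n_i-|U|)-o(n_i).$$

$3^\circ$ Use \eqref{eq:port}, and let $s'\downarrow s$ and $\eta\downarrow0$. We obtain
$$a(\tau s)\ge\tau a(s),\qquad a(s+\tau)\ge a(s)+\tau(1-a(s)).$$
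So $a(s)/s$ is nonincreasing while $a$ is nondecreasing. Hence $a$ is locally Lipschitz on $(0,\infty)$, and $1-a(s)\le a'(s)\le a(s)/s$ almost everywhere. In particular $\nu$ has no atom below $1$, and $F(t)=1-a(1-t)$ for $t<1$. This proves (1).

By (1), $F$ is strictly increasing on the part of $(-\infty,1)$ where it is positive. Also $a(s)\ge2s\,a(\frac12)=2s$ for $s\le\frac12$. This proves (2). Assertion (3) follows from \eqref{eq:port} and the continuity of $a$.
\end{proof}

Thus, in large degree, the bulk has no gaps, and a positive proportion of the minimax eigenvalues can concentrate only at $1$.

\section{The spectral distribution for some special graphs}

\subsection{Dense graphs}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$, which we also regard as a compact operator on $L^2[0,1]$. If $G_i$ converges to $W$ and $n_i\to\infty$, the vertices can be identified with intervals of length $1/n_i$ in such a way that the adjacency functions $W_i$ tend to $W$ in the cut norm \cite[Chapter 11]{Lo}. This means that $\langle(W_i-W)f,g\rangle\to0$ uniformly over $0\le f,g\le1$.

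\begin{theorem}\label{thm:graphon}
Let $G_i$ be simple graphs converging to $W$, with $n_i\to\infty$ and minimum degree at least $\delta n_i$ for some $\delta>0$. Then $\nu_1(G_i)$ converges weakly. For $s>0$ the limit satisfies
$$\nu([1-s,1])=\sup\Big\{\int_0^1u\ \Big|\ 0\le u\le1,\ \ \tfrac12\langle Wf,f\rangle\le s\langle W1,f\rangle\text{ whenever }0\le f\le u\Big\}.$$
\end{theorem}

\begin{proof}
Call the right side $a_W(s)$. It is enough to identify a subsequential limit $\nu$. Let $a(s)=\nu([1-s,1])$. Put $D(f)=\frac12\langle Wf,f\rangle-s\langle W1,f\rangle$, and define $D_i$ in the same way from $W_i$. If $0\le f_i\le1$ and $f_i\to f$ weakly, then $D_i(f_i)\to D(f)$. Also
$$n_i^2D_i(f)=\Ex\big(e(S)-s\vol(S)\big),$$
where $S$ contains each vertex independently, with probability equal to the mean of $f$ on its interval.

Let $U_i$ be a largest set with $\rho(U_i)\le s$, and let $u$ be a weak limit of a subsequence of $\mathbf 1_{U_i}$. For $0\le f\le u$ put $f_i=\mathbf 1_{U_i}f/u$, with $0/0=0$. Then $f_i\to f$ weakly and $D_i(f_i)\le0$. So $u$ is admissible, and $a(s)=\int u\le a_W(s)$ by Theorem \ref{thm:shape}.

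Conversely, let $u$ be admissible, and choose vertex sets $U_i$ with $\mathbf 1_{U_i}\to u$ weakly. A weak limit of indicators of subsets of $U_i$ lies between $0$ and $u$. Hence
$$\max_{S\subset U_i}\big(e(S)-s\vol(S)\big)=o(n_i^2).$$
For $\eta>0$ let $S_i\subset U_i$ maximize $e(S)-(s+\eta)\vol(S)$. The maximum is nonnegative, so $\eta\vol(S_i)=o(n_i^2)$ and $|S_i|=o(n_i)$. Moreover $\rho(U_i\setminus S_i)\le s+\eta$, since adding a denser subset to $S_i$ would increase the maximum. Thus $a(s+\eta)\ge\int u$. Let $\eta\downarrow0$.
\end{proof}

\subsection{Bipartite graphs}

In this subsection and the next one, $G_i$ are simple graphs which are \emph{nearly regular of growing degree}. By this we mean that all degrees are $(1+o(1))d$ uniformly, where $d=d(G_i)\to\infty$. We write $n$ for $n_i$.

\begin{theorem}\label{thm:bip}
Let $\nu_1(G_i)\to\nu$ and $F(t)=\nu([0,t])$. Then
$$1-\frac1{2t}\le F(t)\le2t-1\qquad(\tfrac12\le t<1).$$
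The following are equivalent.
\begin{enumerate}
\item $G_i$ can be made bipartite by deleting $o(dn)$ edges.
\item $F(t)=1-\frac1{2t}$ on $[\frac12,1)$.
\item $\nu(\{1\})=\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound is in Theorem \ref{thm:shape}. For any $U$,
\begin{equation}\label{eq:vol}
e(U)-e(V\setminus U)=\vol(U)-\tfrac12\vol(V).
\end{equation}
If $\rho(U)\le s<1$, this gives $(1-s)\vol(U)\le\frac12\vol(V)$. So $a(s)=\nu([1-s,1])$ is at most $1/(2(1-s))$, which is the lower bound.

Assume (1). Then $V$ has a partition into $L$ and $R$ with $e(L)+e(R)=o(dn)$. By \eqref{eq:vol}, both parts have $(\frac12+o(1))n$ vertices. Fix $0<s<\frac12$ and $\eta>0$. Take all of $L$, and take each vertex of $R$ independently with probability $\tau=s/(1-s)$. Of an edge between the two parts, give $s$ to its end in $R$ and $1-s$ to its end in $L$. Divide the other edges equally.

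Only $o(n)$ vertices have more than $\eta d/2$ neighbors in their own part. Since $(1-s)\tau=s$, Chebyshev's inequality shows that the expected number of vertices with load above $(s+\eta)d_v$ is $o(n)$. After deleting them we get $a(s+\eta)\ge(1+\tau)/2=1/(2(1-s))$. This proves (2), and (2) implies (3).

Assume (3). For each $s>0$ there are sets $U$ with $|U|\ge(\frac12-o(1))n$ and $e(U)\le s\vol(V)$. By \eqref{eq:vol}, $e(V\setminus U)\le e(U)+o(dn)$. As $s$ is arbitrary, (1) follows.
\end{proof}

\noindent\textbf{Remark.} Mugnolo asked whether $\Delta_1$ can detect bipartiteness, as recorded in \cite{Z3}. Its largest eigenvalue cannot, being always $1$, and the question led to the introduction of the signless $1$-Laplacian. Theorem \ref{thm:bip} shows that for regular graphs of large degree the bulk of the spectrum of $\Delta_1$ itself detects approximate bipartiteness.

\subsection{Expanders and random graphs}

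\begin{theorem}\label{thm:uniform}
Let $1\le p<\infty$ and $p\ne2$. The measures $\nu_p(G_i)$ converge to the uniform distribution on the interval with endpoints $1$ and $2^{p-2}$ if and only if
\begin{equation}\label{eq:dense}
e(U)\ge\frac d{2n}|U|^2-o(dn)\qquad\text{uniformly in }U\subset V.
\end{equation}
\end{theorem}

\begin{proof}
Let $\theta=2^{p-2}-1$, and put
$$\sigma(U)=\max_{x\in X_p(U)}\frac{J_p(x)-1}\theta,\qquad\sigma_m=\min_{|U|=m}\sigma(U).$$
The sequence $\sigma_m$ is nondecreasing. In both cases of Definition \ref{def:kappap}, the $\kappa_k^{(p)}$ are the numbers $1+\theta\sigma_m$, $1\le m\le n$, up to order. So the uniform law holds if and only if $\sigma_{\lfloor\beta n\rfloor}\to\beta$ for all $0<\beta<1$.

Let $d_U(v)$ be the number of neighbors of $v$ in $U$. We claim that
\begin{equation}\label{eq:sigma}
\frac{2e(U)}{\vol(U)}\le\sigma(U)\le\max_{v\in U}\frac{d_U(v)}{d_v}.
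\end{equation}
The left side is the value at the normalized indicator of $U$. For the right side, Lemma \ref{lem:hanner} and the symmetry of $\psi$ give
$$\frac{\psi(a,b)-|a|^p-|b|^p}\theta\le|a|^p+|b|^p,$$
and the left side of this inequality is zero if $ab=0$. Summing over the edges proves the claim.

Choose vertices independently with probability $\beta+\eta<1$, and delete those with more than $(\beta+2\eta)d_v$ chosen neighbors. For large $i$ the expected number of remaining vertices exceeds $\beta n$. By \eqref{eq:sigma}, $\limsup\sigma_{\lfloor\beta n\rfloor}\le\beta$ always holds. Under \eqref{eq:dense}, the left inequality in \eqref{eq:sigma} gives $\liminf\sigma_{\lfloor\beta n\rfloor}\ge\beta$.

Suppose that \eqref{eq:dense} fails. Then for some $0<\eta<1$, along a subsequence, some set satisfies $e(U)\le\frac d{2n}|U|^2-\eta dn$. Let $U$ minimize
$$e(U)-(1-\eta)\frac d{2n}|U|^2.$$
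The minimum is at most $-\eta dn/2$, so $|U|\ge\sqrt\eta\,n$. Comparing $U$ with $U\setminus\{v\}$ gives $d_U(v)\le(1-\eta)d|U|/n$ for all $v\in U$. We may assume $|U|/n\to\beta_0>0$. For $(1-\eta)\beta_0<\beta<\beta_0$, inequality \eqref{eq:sigma} gives $\limsup\sigma_{\lfloor\beta n\rfloor}\le(1-\eta)\beta_0<\beta$ along this subsequence. So the uniform law fails.
\end{proof}

Condition \eqref{eq:dense} holds if $\lambda_n(G_i)\to1$, because
\begin{equation}\label{eq:mixing}
2e(U)\ge\frac{\vol(U)^2}{\vol(V)}-(\lambda_n-1)\vol(U).
\end{equation}
By Chernoff's inequality and a union bound, the random graph $G(n,d/n)$ with $d/\log n\to\infty$ is nearly regular and satisfies \eqref{eq:dense} with high probability. So its $p$-Laplacian obeys the uniform law. For $p=1$ this says that $c_{\lfloor\beta n\rfloor}\to(1+\beta)/2$ in probability, for every $0<\beta<1$.

\subsection{Graphs of large girth}

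For $d$-regular graphs with girth tending to infinity, the linear spectral distribution tends to the Kesten--McKay law, which depends only on $d$ \cite{Mc}. In large degree this property singles out $p=2$.

\begin{corollary}\label{cor:girth}
Let $1\le p<\infty$ and $p\ne2$. Let $d$ be sufficiently large in terms of $p$, with $d-1$ a prime congruent to $1$ modulo $4$. There are two sequences $G_i$, $G_i'$ of $d$-regular graphs with girth tending to infinity, such that $\nu_p(G_i)$ and $\nu_p(G_i')$ have no weak limit point in common.
\end{corollary}

\begin{proof}
Let $G_i$ be the non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS}. Their girth tends to infinity, and $\lambda_n-1\le2/\sqrt d$. Let $G_i'$ be their bipartite double covers.

By \eqref{eq:sigma} and \eqref{eq:mixing}, $\sigma_m\ge m/n-2/\sqrt d$ in $G_i$. In $G_i'$ we have $\sigma_m=0$ for at least half of the indices. Consider the Lipschitz function $f(t)=\big(\frac14-\frac{t-1}\theta\big)_+$. In both graphs $T/n=1/d$, so \eqref{eq:meanp} gives
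$$\int f\,d\nu_p(G_i)\le\frac1{32}+C_pd^{-1/(\bar p+1)},\qquad\int f\,d\nu_p(G_i')\ge\frac18-C_pd^{-1/(\bar p+1)}.$$
For large $d$ these bounds are separated, uniformly in $i$.
\end{proof}

\noindent\textbf{Question.} For fixed $d\ge3$, does the spectral distribution of the $1$-Laplacian of a random $d$-regular graph converge, and what is the limit?

\end{document}
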